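\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planted Cliques in Exponential Random Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Detecting a planted clique of size $o(\sqrt n)$ in an Erd\H{o}s--R\'enyi graph is believed to be computationally intractable. Little is known about this problem when the edges of the ambient graph are dependent. We give reductions in both directions between Erd\H{o}s--R\'enyi graphs of suitable constant densities and every dense exponential random graph model (ERGM), for cliques of size up to order $\sqrt{n/\log n}$. The parameters of the ERGM are arbitrary. Consequently, under the planted clique conjecture for circuits at constant densities, the computational threshold of every such model is $n^{1/2+o(1)}$. The reduction to the ERGM applies to any planted graph with $o(n)$ edges and degrees at most $n^{2/3}$. Each reduction is a scan of the Gibbs sampler, corrected by the leading term of a Hoeffding decomposition.

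\section{Introduction}

\subsection{Background}

In the planted clique problem, a clique on $k$ random vertices may have been added to the Erd\H{o}s--R\'enyi graph $G(n,q)$, and the task is to detect it or to recover it; see \citet{Jer92} and \citet{Kuc95}. Exhaustive search succeeds for $k\geq C\log n$, but polynomial-time algorithms are known only when $k$ is at least of order $\sqrt n$ (\citet{AKS98}). For fixed $q\in(0,1)$, we write $\PC(q)$ for the following conjecture: if $k=o(\sqrt n)$, then every sequence of polynomial-size circuits has vanishing \emph{advantage}, that is, its acceptance probabilities with and without the clique differ by $o(1)$. The case $q=1/2$ is the most familiar one; see \citet{HS24} for its variants. A version for every constant $q$ is used by \citet{HWX15}. Adding random edges shows that $\PC(q)$ implies $\PC(q')$ for $q'>q$.

It is natural to ask whether the threshold $\sqrt n$ is an artifact of independence. The law of the individual entries is known not to matter (\citet{BBH19}; see also \citet{CPR26}). Dependence can matter: for example, it helps recovery in random geometric graphs (\citet{ABLM25}). \citet{BGP23} raised the problem of connecting planted problems with different dependence structures, for which they noted that no general technique was available. They solved it for one model, the union of an Erd\H{o}s--R\'enyi graph and independent random triangles. Their reductions apply to planted dense subgraphs on $o(n^{1/4}\log^{-17/4}n)$ vertices, and to general planted signals on $o(\sqrt n\log^{-17/2}n)$ edges. The range between $n^{1/4}$ and the threshold $\sqrt n$ was left open even for that model.

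In this paper, we solve the problem for exponential random graph models (ERGMs), the standard family of models with edge dependence in network analysis. Following \citet{BBS11} and \citet{CD13}, fix simple graphs $H_1,\dots,H_J$ without isolated vertices, where $H_j$ has $v_j$ vertices and $m_j\geq1$ edges, and fix real numbers $\beta_1,\dots,\beta_J$. The ERGM gives a graph $x$ on $[n]:=\{1,\dots,n\}$ the probability
\begin{equation}\label{ergm}
\mu_n(x)\propto e^{L(x)},\qquad L(x):=\sum_{j=1}^J\beta_j\,n^{2-v_j}\,\mathrm{inj}(H_j,x),
\end{equation}
where $\mathrm{inj}(H,x)$ counts the injective homomorphisms from $H$ to $x$. We observe either $X\sim\mu_n$ or $X\cup K_S$, where $K_S$ is the clique on an independent uniform $k$-subset $S$ of $[n]$. We make no assumption on the signs or sizes of the $\beta_j$. In particular, the model may be critical, or its limiting graphon may be non-constant. To our knowledge, no reduction from planted clique was previously known for any ERGM with dependent edges.

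\subsection{Correcting the Gibbs sampler}

We first describe the idea informally for the edge--triangle model. Here the conditional probability $p_{ij}(x)$ of the edge $ij$, given all other edges, is determined by
\begin{equation}\label{triangle}
\log\frac{p_{ij}(x)}{1-p_{ij}(x)}=2\beta_1+\frac{6\beta_2}{n}\,|\{w: iw\in x,\ jw\in x\}|.
\end{equation}
Start from a sample of the ERGM and resample each pair once from its conditional law. The result is again a sample of the ERGM. If $q$ is smaller than all the $p_{ij}$, an input graph from $G(n,q)$ can supply part of the randomness, in such a way that all its edges are kept. A clique planted in the input then appears in the output.

The difficulty is that the clique disturbs the later updates. If $i\in S$ and $j\notin S$, it changes the count in \eqref{triangle} by order $k$, and hence $p_{ij}$ by order $k/n$. About $kn$ pairs are affected, so the accumulated relative entropy has order
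\[
kn\cdot(k/n)^2=k^3/n.
\]
This argument therefore stops at $k=n^{1/3}$.

To go further, we regard the disturbance as a function of the random set $S$. Given that $i\in S$ and $j\notin S$, its Hoeffding decomposition (\citet{Hoe48}) has the form
\begin{equation}\label{informal}
p_{ij}(x\cup K_S)-p_{ij}(x)=\frac kn\,c_{ij}(x)+\text{a remainder of order }\frac{\sqrt k}{n},
\end{equation}
where $c_{ij}(x)$ is bounded and computable. Only the randomness of $S$ is used, so \eqref{informal} holds for \emph{every} graph $x$. This is why no information on the phase of the ERGM is needed. The remainder contributes relative entropy $k^2/n$, which is the right order.

The leading term cannot be subtracted directly, since we do not know whether $i\in S$. However, the law of an update is linear in the probability that is used. It is therefore enough to have, for each update, a fresh bounded random variable with mean about $k/n$ if $i\in S$ and mean zero otherwise. We show that such variables can be extracted from the input.

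\subsection{Results and discussion}

For each ERGM, there are constants $0<q_-<q_+<1$ such that, for cliques of size at most a constant times $\sqrt{n/\log n}$,
\begin{equation}\label{sandwich}
G(\cdot,q_-)\ \preceq\ \text{ERGM}\ \preceq\ G(\cdot,q_+).
\end{equation}
Here $\preceq$ means that both detection and recovery reduce from the left side to the right side, with polylogarithmic changes in size. Precise statements are in Section~\ref{sec:just}. In the subcritical region of \citet{BBS11}, both $q_-$ and $q_+$ can be taken arbitrarily close to the limiting edge density of the ERGM.

The first reduction in \eqref{sandwich} is not specific to cliques. It maps a graph on $m\asymp n/\log n$ vertices to one on $n$ vertices, and it handles any planted graph with $\ell$ edges and degrees at most $n^{2/3}$, with total variation error $O(\sqrt{\ell/n}+n^{-4})$. This covers every planted graph that is not already detected in $G(m,q)$ by the edge count or the maximum degree; see \citet{YZZ24} and \citet{EH25} for this general problem. The second reduction also handles planted dense subgraphs. Both use only the bounds of Definition~\ref{def:reg} on the conditional probabilities, so they apply beyond \eqref{ergm}.

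The results have the following limitations. The first reduction uses one sample from the unplanted ERGM. This sample can be generated in polynomial time in the subcritical region (\citet{BBS11}); in general we treat it as advice, which is why $\PC(q)$ is stated for circuits. The second reduction is a single map for $k=o(n^{1/3})$, but for larger $k$ it tries every vertex as a guess for a member of $S$. Finally, unlike \citet{BGP23}, we do not preserve the density exactly, and we make no claim about their random triangle model.

Several ingredients come from earlier work. Comparing two Gibbs measures through their conditional probabilities is the approach of \citet{RR19} and \citet{BN19}. Sharpening such a comparison by removing the leading term of a Hoeffding decomposition is due to \citet{DF24}. They decompose with respect to the edges of the graph, whereas we decompose with respect to the position of the planted graph. Removing dependence by reversing a Markov kernel appears in \citet{BGP23}. The cloning and rejection sampling devices that we use are from \citet{MW15} and \citet{BBH18}.

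\subsection{Organization}

Section~\ref{sec:formal} constructs the two scans and their corrections. Section~\ref{sec:just} states the main results and proves them.

\section{Formal construction}\label{sec:formal}

Let $\I$ be the set of two-element subsets of $[n]$, called pairs. We identify a graph with a subset of $\I$. For a function $g$ of a graph and $f\in\I$, put
\[
\Delta_fg(x):=g(x\cup\{f\})-g(x\setminus\{f\}),
\]
and let $\|\cdot\|$ denote the supremum norm. For a distribution $\mu$ on graphs with full support, let $p_e(x)$ be the conditional probability that $e$ is present, given that all other pairs agree with $x$.

\begin{definition}\label{def:reg}
A family $g=(g_e)_{e\in\I}$ is \emph{$K$-smooth} if $g_e$ does not depend on the pair $e$ and, for all distinct $e,f,f'\in\I$,
\begin{equation}\label{smooth}
\|\Delta_fg_e\|\leq Kn^{2-|e\cup f|},\qquad \|\Delta_f\Delta_{f'}g_e\|\leq Kn^{2-|e\cup f\cup f'|}.
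\end{equation}
The distribution $\mu$ is \emph{$K$-regular} if $(p_e)$ is $K$-smooth and $1/K\leq p_e\leq1-1/K$ for all $e$. For $0<a\leq b<1$, let
\[
\eps(\mu):=\sum_{e\in\I}\mu\big(p_e\notin[a,b]\big).
\]
We call $[a,b]$ a \emph{window} for $\mu$ if $\eps(\mu)\leq n^{-8}$.
\end{definition}

We assume that $p_e(x)$ can be evaluated in polynomial time, as is the case for \eqref{ergm}. As usual, we describe algorithms with exact real arithmetic and exact Gaussian variables; polynomially many bits of precision suffice.

If $\psi$ is twice continuously differentiable on an interval containing the range of $g$, then
\begin{equation}\label{chain}
\begin{gathered}
\|\Delta_f\psi(g)\|\leq\|\psi'\|\,\|\Delta_fg\|,\\
\|\Delta_f\Delta_{f'}\psi(g)\|\leq\|\psi'\|\,\|\Delta_f\Delta_{f'}g\|+\|\psi''\|\,\|\Delta_fg\|\,\|\Delta_{f'}g\|.
\end{gathered}
\end{equation}
To see this, interpolate $g$ bilinearly in the coordinates $f,f'$ and differentiate. Since $|e\cup f|+|e\cup f'|-2\geq|e\cup f\cup f'|$, composition with $\psi$ preserves smoothness, up to a change of $K$.

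Fix a $K$-regular $\mu$, an interval $[a,b]$ and a density $q$. The forward scan below requires $q<a$, and the backward scan requires $q>b$. In the latter case, define
\begin{equation}\label{theta}
\theta(s):=\frac{q-s}{1-s},\qquad\theta_e:=\theta(p_e),\qquad\text{so that}\quad p_e+(1-p_e)\theta_e=q.
\end{equation}
By enlarging $K$, we may assume that $(\theta_e)$ is also $K$-smooth. From now on, $g$ stands for $p$ or $\theta$. Put
\[
J_p:=[a-\delta,b+\delta],\qquad J_\theta:=[\theta(b)-\delta,\theta(a)+\delta].
\]
The constant $\delta>0$ is chosen so that $J_p\subset(q,1)$ in the forward case, and $J_p,J_\theta\subset(0,1)$ in the backward case. Write $[s]_g$ for the point of $J_g$ nearest to $s$.

\begin{definition}\label{def:scan}
Let $e_1,\dots,e_T$ be distinct pairs and $E_t:=\{e_1,\dots,e_t\}$. Both scans maintain a current graph $y$. At step $t$, they use estimates $\hat g\in J_g$ of $g_{e_t}$, computed from $y$.

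The \emph{forward scan} starts from a sample $y\sim\mu$. At step $t$, if $e_t$ belongs to the input graph, it makes $e_t$ present in $y$. Otherwise, it makes $e_t$ present with probability $(\hat p-q)/(1-q)$ and absent with the remaining probability. The output is the final $y$. For this scan, put $W_t:=E_{t-1}$.

The \emph{backward scan} starts with $y$ equal to the input graph. At step $t$, it marks $e_t$ with probability $\hat\theta$. Independently, it makes $e_t$ present in $y$ with probability $\hat p$ and absent otherwise. The output consists of the pairs in $E_T$ that are marked or belong to the input. For this scan, put $W_t:=\I\setminus E_t$.
\end{definition}

Unless stated otherwise, a scan runs through all of $\I$. In both cases, $W_t$ is the set of pairs other than $e_t$ on which planted edges can affect $y$ at step $t$. The \emph{plain estimate} is $\hat g:=[g_{e_t}(y)]_g$.

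We now define the correction. Let $F$ be the planted graph and let $d_i$ be the degree of $i$ in $F$. Put $\Lambda:=4\sqrt\pi K/\delta$. A \emph{degree signal} for $F$ is a vector of independent variables
\begin{equation}\label{signal}
Z_i\sim N\big(\Lambda d_i/\sqrt n,\,1\big),\qquad i\in[n].
\end{equation}
Given $Z_i$, draw independent standard normal variables $N_1,\dots,N_{2n}$ with average $\bar N$. The variables $Z_i/\sqrt{2n}+N_s-\bar N$, $1\leq s\leq2n$, are jointly Gaussian with identity covariance and common mean $\Lambda d_i/(\sqrt2n)$. Multiply their signs by $\sqrt\pi/\Lambda$, and call the results the \emph{coins} of $i$. The sign of an $N(z,1)$ variable has mean $\sqrt{2/\pi}\,z+O(z^2)$. Hence, for fixed $F$, all coins are independent, and each coin $\xi_i$ of $i$ satisfies
\begin{equation}\label{coin}
|\xi_i|\leq\frac{\delta}{4K},\qquad\Big|\E\xi_i-\frac{d_i}n\Big|\leq C\Lambda\frac{d_i^2}{n^2}.
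\end{equation}

For $e=ij$ and $W\subset\I\setminus\{e\}$, define
\begin{equation}\label{cij}
c_{ij}(y):=\sum_{w:\,iw\in W}\big(g_e(y\cup\{iw\})-g_e(y)\big),
\end{equation}
and define $c_{ji}$ in the same way, using the pairs $jw\in W$. By \eqref{smooth}, $|c_{ij}|\leq K$.

\begin{definition}\label{def:corr}
At step $t$, with $e_t=ij$ and $W=W_t$, the \emph{corrected estimate} is
\begin{equation}\label{corrected}
\hat g:=\big[g_{e_t}(y)-c_{ij}(y)\,\xi_i-c_{ji}(y)\,\xi_j\big]_g,
\end{equation}
where $\xi_i$ and $\xi_j$ are previously unused coins of $i$ and $j$. The estimates $\hat p$ and $\hat\theta$ use different coins.
\end{definition}

A vertex needs at most $2(n-1)$ coins, so the supply is sufficient.

\section{Justification of the construction}\label{sec:just}

We first record that ERGMs fit the framework. For a sequence of distributions, a window means a window for all large $n$. Let
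\[
\varphi(s):=\Big(1+\exp\Big\{-2\sum_{j=1}^J\beta_jm_js^{m_j-1}\Big\}\Big)^{-1},\qquad s\in[0,1].
\]

\begin{proposition}\label{prop:ergm}
Every ERGM \eqref{ergm} is $K$-regular for some $K$ independent of $n$, and so has the window $[1/K,1-1/K]$. If $\beta_j\geq0$ whenever $m_j\geq2$, then every $[a,b]\subset(0,1)$ whose interior contains all fixed points of $\varphi$ is a window.
\end{proposition}

The proof is given at the end of the section. In the subcritical region, $\varphi$ has a single fixed point, so the window can be arbitrarily short.

In the next two theorems, $\mu$ is a $K$-regular distribution on graphs on $[n]$ with window $[a,b]$, and $X\sim\mu$ is independent of the planted graph. The constants $c,C>0$ depend only on $K,a,b,q$, and on $\eta$ where it occurs. We apply $\TV$ to random objects to mean the total variation distance between their laws.

\begin{theorem}\label{thm:forward}
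Let $0<q<a$ and $2\leq m\leq cn/\log n$. There is a randomized algorithm with running time polynomial in $n$ and the following properties. It takes a graph on $[m]$ and one independent sample from $\mu$, and returns a graph $Y$ on $[n]$ and a uniform permutation $\sigma$ of $[n]$. Let $\Gamma$ be any graph on $[m]$ with $\ell$ edges and maximum degree at most $n^{2/3}$. If the input is $G\cup\Gamma$ with $G\sim G(m,q)$, then
\begin{equation}\label{mainforward}
\TV\big((\sigma,Y),\,(\sigma,X\cup\sigma(\Gamma))\big)\leq C\big(\sqrt{\ell/n}+n^{-4}\big).
\end{equation}
The algorithm does not depend on $\Gamma$.
\end{theorem}

Taking $\Gamma$ empty gives the unplanted case. For the converse, let $G(S,\eta)$ denote the random graph containing each pair in $S$ independently with probability $\eta$, so that $G(S,1)=K_S$.

\begin{theorem}\label{thm:backward}
Let $b<q<1$.

{\rm(i)} There is a randomized polynomial-time algorithm $\mathcal B$, which only adds edges, such that for every graph $F$ on $[n]$ with degrees $d_1,\dots,d_n$, and for $G\sim G(n,q)$,
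\[
\TV\big(\mathcal B(X\cup F),\,G\cup F\big)\leq C\Big(\frac1n\sum_{i=1}^nd_i^2\Big)^{1/2}+Cn^{-4}.
\]

{\rm(ii)} Fix $\eta\in(0,1]$. For $2\leq k\leq c\sqrt{n/\log n}$ and $u\in[n]$, there is a randomized polynomial-time algorithm $\mathcal B_{k,u}$, returning a graph on $[n]\setminus\{u\}$, with the following properties. Let $G$ be an independent Erd\H{o}s--R\'enyi graph of density $q$ on $[n]\setminus\{u\}$. Then
\[
\TV(\mathcal B_{k,u}(X),G)\leq Cn^{-4}.
\]
If $S$ is a uniform $k$-set containing $u$, $F\sim G(S,\eta)$, and $F'$ is $F$ with the vertex $u$ deleted, then
\[
\TV\big((S,\mathcal B_{k,u}(X\cup F)),\,(S,G\cup F')\big)\leq Ck/\sqrt n.
\]
\end{theorem}

The theorems determine the computational threshold for cliques.

\begin{corollary}\label{cor:threshold}
Consider any ERGM \eqref{ergm}, with window $[a,b]$. For a large constant $C$, a planted $k$-clique can be detected with vanishing error by exhaustive search if $k\geq C\log n$, and in randomized polynomial time if $k\geq C\sqrt n$. If $\PC(q)$ holds for some $q<a$ and $k=o(\sqrt{n/\log n})$, then every sequence of polynomial-size circuits has vanishing advantage.
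\end{corollary}

They also give an unconditional comparison. Call $\alpha\in(0,1/2)$ \emph{easy} for a sequence $\mu=(\mu_n)$ if, for some $\gamma>0$, a sequence of randomized polynomial-size circuits detects a planted $k$-clique with vanishing error, uniformly over $n^{\alpha-\gamma}\leq k\leq n^{\alpha+\gamma}$. The circuits are not given $k$. Let $\mathrm{Easy}(\mu)$ be the set of easy exponents.

\begin{corollary}\label{cor:equiv}
For any ERGM $\mu$ with window $[a,b]$, and any $0<q_-<a$ and $b<q_+<1$,
\[
\mathrm{Easy}(G(\cdot,q_+))\subset\mathrm{Easy}(\mu)\subset\mathrm{Easy}(G(\cdot,q_-)).
\]
The same inclusions hold if detection is replaced by exact recovery of the clique.
\end{corollary}

\begin{proof}[Proof of Theorems~\ref{thm:forward} and~\ref{thm:backward}]
The constant $C$ may change from line to line. We may assume that $n$ is large. In Steps 1--3, $\mu$ is any $K$-regular distribution and $\eps:=\eps(\mu)$ is not assumed to be small. The \emph{exact scan} is the chain $(x_t^*)$ that starts from $X\sim\mu$ and, at step $t$, makes $e_t$ present with probability $p_{e_t}(x^*_{t-1})$ and absent otherwise. Each $x_t^*$ has law $\mu$.

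\medskip
{\bf Step 1. The general bound.}

Fix a graph $F$, and let $G\sim G(n,q)$ be independent of $X$. If corrected estimates are used, assume that the degree signal for $F$ is independent of $(X,G)$. Let $\bar g_t(y)\in J_g$ be the mean of the estimate at step $t$ when the current graph is $y$. It does not depend on the pair $e_t$ of $y$. With $g^+:=\max(g,0)$, put
\begin{equation}\label{Dg}
D_g(F):=\sum_{t=1}^T\E\Big(\bar g_t\big(X\cup(F\cap W_t)\big)-g^+_{e_t}(X)\Big)^2.
\end{equation}
We claim that the forward scan of all pairs, with input $G\cup F$, satisfies
\begin{equation}\label{genF}
\TV(\text{output},\,X\cup F)\leq C\sqrt{D_p(F)}.
\end{equation}
We also claim that the backward scan of $E_T$, with input $X\cup F$ and final current graph $y_T$, satisfies
\begin{equation}\label{genB}
\TV\Big((\text{output},y_T),\,\big((G\cup F)\cap E_T,\,X\cup(F\setminus E_T)\big)\Big)\leq C\sqrt{D_p(F)+D_\theta(F)}+\eps.
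\end{equation}
Both proofs use the chain rule for relative entropy, Pinsker's inequality, and
\begin{equation}\label{kl}
\mathrm{KL}(\Ber(s)\,\|\,\Ber(s'))\leq\frac{(s-s')^2}{s'(1-s')}\leq C(s-s')^2,\qquad s\in[0,1],\ s'\in J_g.
\end{equation}

Consider the forward scan, with current graphs $y_0,\dots,y_T$. Define auxiliary graphs $x_t$ as follows. Put $x_0:=y_0$, and change only the pair $e_t$ at step $t$. If $e_t\notin F$, copy its state from $y_t$. If $e_t\in F$, make it present with probability $p_{e_t}(x_{t-1})$, using independent randomness. Then
\[
y_t=x_t\cup(F\cap E_t),\qquad\text{and in particular}\quad y_T=x_T\cup F.
\]
The coins used at step $t$ and the state of $e_t$ in $G$ are independent of the past. So, for $e_t\notin F$, the conditional probability that $e_t\in x_t$ given $x_0,\dots,x_{t-1}$ is
\[
q+(1-q)\frac{\bar p_t(y_{t-1})-q}{1-q}=\bar p_t\big(x_{t-1}\cup(F\cap W_t)\big).
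\]
For $e_t\in F$, the transition is that of the exact scan. Now compute the relative entropy of the law of $(x_t^*)$ with respect to that of $(x_t)$. The expectations in the chain rule are taken under the exact scan, where $x^*_{t-1}\sim\mu$. By \eqref{kl}, the relative entropy is at most $CD_p(F)$. Since $x_T^*\sim\mu$, this proves \eqref{genF}.

Next consider the backward scan. Let $x_t$ agree with $y_t$ on $E_t$ and with $X$ elsewhere, so that $y_t=x_t\cup(F\setminus E_t)$. Given the past, the mark of $e_t$ and its new state are independent Bernoulli variables. Their means are $\bar\theta_t$ and $\bar p_t$, evaluated at $x_{t-1}\cup(F\cap W_t)$. Compare this process with the exact scan in which $e_t$ is marked, independently of its new state, with probability $\theta^+_{e_t}(x^*_{t-1})$. As before, the relative entropy is at most $C(D_p(F)+D_\theta(F))$.

It remains to identify the law of this marked exact scan. Let $O_t$ indicate that $e_t$ is marked or belongs to $X$. Let $O_t':=O_t$ if $p_{e_t}(x^*_{t-1})\leq q$, and otherwise let $O'_t$ be a fresh $\Ber(q)$ variable. Since $q>b$, the sequences $(O_t)$ and $(O'_t)$ differ with probability at most $\eps$. We show by induction that
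\begin{equation}\label{product}
(O'_1,\dots,O'_t,x_t^*)\sim\Ber(q)^{\otimes t}\otimes\mu.
\end{equation}
This is clear for $t=0$. Assume it for $t-1$, and condition on $O_1',\dots,O'_{t-1}$ and on $z:=x^*_{t-1}\setminus\{e_t\}$. The pair $e_t$ has the same state in $X$ and in $x^*_{t-1}$, and it is present with conditional probability $p_{e_t}(z)$. By \eqref{theta}, $O_t'$ is conditionally $\Ber(q)$. The new state of $e_t$ is conditionally $\Ber(p_{e_t}(z))$ and independent of $O'_t$. This gives \eqref{product}, and \eqref{genB} follows.

\medskip
{\bf Step 2. Hoeffding decomposition of the disturbance.}

Let $\Gamma$ be a graph on $[n]$ with $\ell\leq n$ edges and maximum degree at most $n^{2/3}$. Let $F:=\sigma(\Gamma)$ for a uniform permutation $\sigma$. Fix a graph $x$, a pair $e=ij$ and a set $W\subset\I\setminus\{e\}$, and put $y:=x\cup(F\cap W)$. We prove that
\begin{equation}\label{key}
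\E_\sigma\Big(g_e(y)-g_e(x)-\frac{d_i}n\,c_{ij}(y)-\frac{d_j}n\,c_{ji}(y)\Big)^2\leq\frac{C\ell}{n^3}.
\end{equation}

Write $d:=d_i+d_j$. We have $\E d_i=2\ell/n$, $d_i^4\leq n^2d_i$ and $\E d_id_j\leq(2\ell)^2/(n(n-1))$. Therefore the quantity
\begin{equation}\label{rho}
\rho:=\frac{d^2}{n^2}+\frac{\sqrt{d_id_j}}n+\frac{\ell}{n^2}\qquad\text{satisfies}\qquad\E_\sigma\rho^2\leq\frac{C\ell}{n^3}.
\end{equation}
Errors of order $\rho$ may thus be ignored in \eqref{key}.

We first linearize. Let $A$ be the set of edges of $F\cap W$ that meet $e$. By \eqref{smooth}, $|g_e(y)-g_e(x\cup A)|\leq K\ell/n^2$. Adding the edges of $A$ one at a time and telescoping twice, we get
\[
\Big|g_e(x\cup A)-g_e(x)-\sum_{f\in A}\big(g_e(x\cup\{f\})-g_e(x)\big)\Big|\leq\sum_{\{f,f'\}\subset A,\ f\neq f'}\|\Delta_f\Delta_{f'}g_e\|.
\]
Here $|e\cup f\cup f'|=4$ unless $\{f,f'\}=\{iw,jw\}$ for some $w$. There are at most $\min(d_i,d_j)$ such exceptions. Hence the right side is at most $K\rho$.

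We next compare the linear sum with its conditional mean. For $w\notin e$, put
\[
h_w:=1_{\{iw\in W\}}\big(g_e(x\cup\{iw\})-g_e(x)\big).
\]
These numbers do not depend on $\sigma$, and they satisfy $|h_w|\leq K/n$ and $\sum_wh_w=c_{ij}(x)$. The edges of $A$ at $i$ contribute $U:=\sum_{w\notin e:\,iw\in F}h_w$ to the linear sum. Given $\sigma^{-1}(i)$ and $\sigma^{-1}(j)$, the set $\{w\notin e:iw\in F\}$ is a uniform subset of $[n]\setminus e$ of size $d_i':=d_i-1_{\{e\in F\}}$. So $U$ has conditional mean $d_i'c_{ij}(x)/(n-2)$ and conditional variance at most $K^2d_i/n^2$. Moreover, $|d_i'/(n-2)-d_i/n|\leq C\min(d_i,1)/n$. It follows that
\begin{equation}\label{linear}
\E_\sigma\Big(U-\frac{d_i}n\,c_{ij}(x)\Big)^2\leq\frac{C\,\E d_i}{n^2}\leq\frac{C\ell}{n^3}.
\end{equation}
The same bound holds for the edges at $j$.

Finally, we replace $c_{ij}(x)$ by $c_{ij}(y)$. Adding a pair $f\neq e$ to a graph changes the $w$th summand of \eqref{cij} by at most $Kn^{2-|e\cup f\cup\{w\}|}$. This follows from the first bound in \eqref{smooth} if $f=iw$, and from the second otherwise. At most two values of $w$ lie in $f$, so $c_{ij}$ changes by at most $3Kn^{2-|e\cup f|}$. Summing over $f\in F\cap W$ gives
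\[
\frac{d_i}n\,|c_{ij}(y)-c_{ij}(x)|\leq\frac{d_i}{n}\cdot3K\Big(\frac dn+\frac\ell{n^2}\Big)\leq3K\rho,
\]
and similarly for $c_{ji}$. Combining these bounds with \eqref{rho} and \eqref{linear} proves \eqref{key}.

\medskip
{\bf Step 3. Error of the two estimates.}

Let $F$ have $\ell$ edges and degrees $d_i$. For $e_t=ij$ and $y=x\cup(F\cap W_t)$, \eqref{smooth} gives
\begin{equation}\label{crude}
|g_{e_t}(y)-g_{e_t}(x)|\leq K\Big(\frac{d_i+d_j}n+\frac{\ell}{n^2}\Big).
\end{equation}
Call $x$ \emph{good} at step $t$ if $p_{e_t}(x)\in[a,b]$. In that case, $g_{e_t}(x)$ lies in $J_g$, at distance at least $\delta$ from its endpoints. Since $\bar g_t$ and $g_{e_t}^+$ take values in $[0,1]$, the graphs that are not good contribute at most $\eps$ to \eqref{Dg}. Projection onto $J_g$ does not increase distances, so the plain estimate satisfies
\begin{equation}\label{plain}
D_g(F)\leq K^2\sum_{ij\in E_T}\Big(\frac{d_i+d_j}n+\frac{\ell}{n^2}\Big)^2+\eps.
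\end{equation}

Now use the corrected estimate, with $F=\sigma(\Gamma)$ as in Step 2. The right side of \eqref{crude} is at most $K(2n^{-1/3}+n^{-1})\leq\delta/2$. By \eqref{coin}, the two correction terms in \eqref{corrected} have total size at most $\delta/2$. Thus the projection has no effect when $x$ is good, and \eqref{coin} yields
\[
\bar g_t(y)=g_{e_t}(y)-\frac{d_i}n\,c_{ij}(y)-\frac{d_j}n\,c_{ji}(y)+O(\rho).
\]
The graph $X$ in \eqref{Dg} is independent of $\sigma$, so we may apply \eqref{key} for each value of $X$. Summing over fewer than $n^2$ steps gives
\begin{equation}\label{Dcorr}
\E_\sigma D_g(F)\leq C\ell/n+\eps.
\end{equation}
By \eqref{genF}, \eqref{genB} and Jensen's inequality, we reach the following conclusion. Suppose that a degree signal for $F$ is available, and that given $\sigma$ it is independent of $(X,G)$. Then the corrected scans satisfy
\begin{equation}\label{both}
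\begin{aligned}
\TV\big((\sigma,\text{forward output on }G\cup F),\,(\sigma,X\cup F)\big)&\leq C\sqrt{\ell/n+\eps},\\
\TV\big((\sigma,\text{backward output on }X\cup F),\,(\sigma,G\cup F)\big)&\leq C\sqrt{\ell/n+\eps}.
\end{aligned}
\end{equation}

\medskip
{\bf Step 4. From bits to Gaussian variables.}

To produce degree signals, we use a rejection kernel as in \citet{MW15} and \citet{BBH18}. We include the short argument. Fix $0<r<s\leq1$. We claim that there is $c_0>0$ such that, for $0\leq\tau\leq c_0/\sqrt{\log n}$, some randomized polynomial-time map sends
\begin{equation}\label{kernel}
\Ber(r)\ \text{to}\ N(0,1)\qquad\text{and}\qquad\Ber(s)\ \text{to}\ N(\tau,1),
\end{equation}
each with total variation error $O(n^{-6})$.

Let $\phi$ be the standard normal density. For $B\in\{0,1\}$, put
\[
V(z):=\frac{e^{\tau z-\tau^2/2}-1}{s-r},\qquad\phi_B(z):=\phi(z)\big(1+(B-r)V(z)\big).
\]
Each $\phi_B$ integrates to one. Its average is $\phi(z)$ for $B\sim\Ber(r)$, and $\phi(z-\tau)$ for $B\sim\Ber(s)$. On $R:=\{|z|\leq4\sqrt{\log n}\}$ we have $|V|\leq1$ if $c_0$ is small. Gaussian tail bounds give $\int_{R^c}|\phi_B|=O(n^{-6})$. Given $B$, draw $z\sim N(0,1)$ and accept it with probability $1_R(z)(1+(B-r)V(z))/2$. Repeat at most $n$ times, and return $0$ if all trials fail. A trial succeeds with probability $1/2+O(n^{-6})$, so the law of the result is within $O(n^{-6})$ of $\phi_B(z)\,dz$ in total variation norm. This proves the claim.

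\medskip
{\bf Step 5. The forward reduction.}

We may assume $\ell\leq n$, as \eqref{mainforward} is trivial otherwise. Put $q_1:=(q+a)/2$ and $r:=\sqrt{q/q_1}$. The scan will be run at density $q_1$, with the corresponding $\delta$ and $\Lambda$.

Replace each pair $ij$ of the input by three bits. If $ij$ is present, use $(1,1,1)$. Otherwise, sample from $\Ber(q_1)\otimes\Ber(r)\otimes\Ber(r)$ conditioned not to equal $(1,1,1)$. Since $q_1r^2=q$, the three bits are independent with means $q_1,r,r$ when $ij\notin\Gamma$. They are all equal to one when $ij\in\Gamma$. The first bits form a graph $G_1\cup\Gamma$ with $G_1\sim G(m,q_1)$. Give the second bit to the smaller endpoint of the pair and the third to the larger.

Apply \eqref{kernel} to the second and third bits, with $s=1$ and
\[
\tau:=\Lambda\sqrt{(m-1)/n}.
\]
This is allowed when $m\leq cn/\log n$ with $c$ small. Let $Z_i$ be the sum of the $m-1$ variables given to $i$, divided by $\sqrt{m-1}$. Up to a total variation error $O(m^2n^{-6})=O(n^{-4})$, the $Z_i$ are independent of each other and of $G_1$. They are then normal with variance one and mean
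\[
\frac{\tau\deg_\Gamma(i)}{\sqrt{m-1}}=\frac{\Lambda\deg_\Gamma(i)}{\sqrt n}.
\]

Add the vertices $m+1,\dots,n$. Give them independent $N(0,1)$ values $Z_i$, and include each new pair independently with probability $q_1$. Then relabel the graph and the vector $Z$ by a uniform permutation $\sigma$. Given $\sigma$, we now have the union of $G(n,q_1)$ and $\sigma(\Gamma)$, together with an independent degree signal for $\sigma(\Gamma)$. Run the corrected forward scan from the supplied sample of $\mu$. The first line of \eqref{both}, with $\eps\leq n^{-8}$, gives \eqref{mainforward}. This proves Theorem~\ref{thm:forward}.

\medskip
{\bf Step 6. The backward reduction.}

For part (i), let $\mathcal B$ be the backward scan with plain estimates. Since $4\ell^2\leq n\sum_id_i^2$, the right side of \eqref{plain} is at most $Cn^{-1}\sum_id_i^2+\eps$. Now apply \eqref{genB}.

For part (ii), the algorithm has three stages. The first is the backward scan, with plain estimates, of the $n-1$ pairs containing $u$. The graph $F$ has degrees at most $k$ and at most $k^2$ edges, so \eqref{plain} gives $D_g(F)\leq Ck^2/n+\eps$. Apply \eqref{genB} conditionally on $(S,F)$. At a cost of $Ck/\sqrt n$ in total variation, we may assume the following. The current graph is $X\cup F'$ with $X\sim\mu$ independent of $(S,F)$. Given $(S,F',X)$, the output bits $B_i$, $i\neq u$, are independent, with
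\[
B_i\sim\Ber(q)\ \text{ for }i\notin S,\qquad B_i\sim\Ber(q+\eta(1-q))\ \text{ for }i\in S.
\]

The second stage applies \eqref{kernel} to each $B_i$, with $r=q$, $s=q+\eta(1-q)$ and
\[
\tau:=\Lambda\eta(k-2)/\sqrt{n-1}.
\]
This is allowed when $k\leq c\sqrt{n/\log n}$ with $c$ small. Up to an error $O(n^{-5})$, we obtain conditionally independent variables $Z_i\sim N(\tau1_{\{i\in S\}},1)$. Let $d_i$ now denote the degrees of $F'$. The relative entropy between the conditional law of $Z$ and that of a degree signal for $F'$ on $n-1$ vertices is
\[
\frac{\Lambda^2}{2(n-1)}\sum_{i\in S\setminus\{u\}}\big(d_i-\eta(k-2)\big)^2.
\]
Each $d_i$ in the sum is $\mathrm{Bin}(k-2,\eta)$, so the mean of this expression is at most $Ck^2/n$. At a further cost of $Ck/\sqrt n$, we may therefore assume that $Z$ is a degree signal for $F'$, independent of $X$.

The third stage leaves the pairs at $u$ fixed and runs the corrected backward scan on $[n]\setminus\{u\}$. Let $\mu'$ be the conditional law of $X$ on this vertex set, given the pairs at $u$. Its conditional edge probabilities are the $p_e$ with those pairs frozen, and the algorithm can evaluate them. Thus $\mu'$ is $K$-regular on $n-1$ vertices, and $\E\,\eps(\mu')\leq\eps(\mu)\leq n^{-8}$. We may write $F'=\sigma(\Gamma)$ and $S\setminus\{u\}=\sigma([k-1])$, where $\Gamma\sim G([k-1],\eta)$ and $\sigma$ is an independent uniform bijection from $[n-1]$ to $[n]\setminus\{u\}$. The graph $\Gamma$ has at most $k^2\leq n-1$ edges and degrees at most $k\leq(n-1)^{2/3}$. Apply the second line of \eqref{both} conditionally on $\Gamma$ and the pairs at $u$, and then average. The error is at most $Ck/\sqrt n$, which proves the planted assertion.

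If the input is $X$, the same argument applies with $F$ empty. The bits $B_i$ are then all $\Ber(q)$, and $Z$ is a degree signal for the empty graph. The three stages have errors $O(n^{-4})$, $O(n^{-5})$ and $O(n^{-4})$. This proves Theorem~\ref{thm:backward}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Apply $\mathcal B$ with some $q\in(b,1)$, and let $M$ be the adjacency matrix of the output with $q$ subtracted from every off-diagonal entry. Without a planted clique, the output is within $o(1)$ of $G(n,q)$. With probability tending to one, it then has clique number $O(\log n)$, and $M$ has operator norm $O(\sqrt n)$ by \citet{FK81}. With a planted clique, the output contains $K_S$, so the largest eigenvalue of $M$ is at least $(1-q)(k-1)$. This gives the two tests.

For the lower bound, suppose that some polynomial-size circuits have advantage bounded away from zero along a subsequence. Put $m:=\lfloor cn/\log n\rfloor$, and thin the subsequence so that the values of $m$ are distinct. Then $k=o(\sqrt m)$. Composing the circuits with the algorithm of Theorem~\ref{thm:forward} gives a test for a $k$-clique in $G(m,q)$, and changes the advantage by $O(k/\sqrt n+n^{-4})=o(1)$. This advantage is an average over the sample from $\mu_n$ and the internal randomness. Fixing both suitably gives circuits of size polynomial in $m$ that contradict $\PC(q)$.
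\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
In both inclusions, let $\gamma$ be as in the definition of an easy exponent, with $\gamma<\min(\alpha,1/2-\alpha)$. We establish the conclusion with $\gamma/2$ in place of $\gamma$.

For the second inclusion, take an instance on $m$ vertices and apply Theorem~\ref{thm:forward} with $n:=\lceil m\log^2m\rceil$. Run the given test, or run the given recovery algorithm and apply $\sigma^{-1}$ to its answer. The error is $o(1)$ uniformly in $k$. To dispense with the sample from $\mu_n$, store a list of $n$ independent samples in the circuit and choose one of them at random. By Hoeffding's inequality and a union bound, some list changes each of the at most $n+1$ relevant error probabilities by at most $n^{-1/3}$.

For the first inclusion, consider detection. Split the vertices of an Erd\H{o}s--R\'enyi instance into $\lceil\log^2n\rceil$ blocks of equal size, discarding the remainder. Run the given test on each block and take a majority vote. Without a clique, the blocks are independent, so the new test errs with probability $o(n^{-2})$. With a clique, a given block contains $(1+o(1))k/\log^2n$ planted vertices with probability $1-o(1)$. The test on that block then errs with probability $o(1)$, and Markov's inequality shows that the majority errs with probability $o(1)$.

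Given an ERGM instance, apply this majority test to the output of $\mathcal B_{k',u}$, for $\eta=1$, every $u\in[n]$ and every $2\leq k'\leq c\sqrt{n/\log n}$. Accept if any run accepts. Without a clique, the error is at most $n^2(o(n^{-2})+Cn^{-4})=o(1)$. With a clique, consider the run in which $k'=k$ and $u$ is a uniform element of $S$. By Theorem~\ref{thm:backward}(ii), it accepts with probability $1-o(1)$.

For recovery, apply the given algorithm to the output of each $\mathcal B_{k',u}$, and add $u$ to its answer. The resulting list contains $S$ with probability $1-o(1)$. Return the largest member of the list that is a clique in the input. It remains to check that $S$ is the unique maximum clique with probability $1-o(1)$. By Theorem~\ref{thm:backward}(i), we may assume that $X\subset G$, where $G\sim G(n,q_+)$ is independent of $S$ and has clique number at most $C\log n$. Any other clique of size at least $k$ would contain a vertex outside $S$ with at least $k-C\log n$ neighbors in $S$. Such a vertex exists in $G$ with probability at most $ne^{-ck}=o(1)$.
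\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ergm}]
For distinct pairs $f_1,\dots,f_r$, the difference $\Delta_{f_1}\cdots\Delta_{f_r}\mathrm{inj}(H_j,x)$ counts only embeddings of $H_j$ that use all of these pairs as edges. Hence
\begin{equation}\label{Lbound}
\|\Delta_{f_1}\cdots\Delta_{f_r}L\|\leq Cn^{2-|f_1\cup\dots\cup f_r|},\qquad r=1,2,3.
\end{equation}
Since $p_e=(1+e^{-\Delta_eL})^{-1}$, regularity follows from \eqref{chain} and \eqref{Lbound}.

Now assume that $\beta_j\geq0$ whenever $m_j\geq2$. Then $p_e$ and $\varphi$ are non-decreasing, and $\varphi(0)\leq p_e\leq\varphi(1)$. Call $s\in(0,1)$ an \emph{upper level} if $\max_e\mu_n(p_e>s)\leq e^{-cn}$ for some $c>0$ and all large $n$. In particular, $\varphi(1)$ is an upper level.

Let $s$ be an upper level. Run the exact scan of all pairs using independent uniform variables $U_e$, making $e$ present when $U_e$ is at most its current conditional probability. The final graph has law $\mu_n$. Except with probability $n^2e^{-cn}$, it is contained in $G:=\{e:U_e\leq s\}\sim G(n,s)$. We have
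\[
\E\,\Delta_eL(G)=2\sum_{j=1}^J\beta_jm_js^{m_j-1}+O(1/n),\qquad\sum_{f\neq e}\|\Delta_f\Delta_eL\|^2\leq C/n.
\]
By the bounded differences inequality and the monotonicity of $p_e$, every number in $(\varphi(s),1)$ is an upper level. The infimum $s_*$ of the upper levels therefore satisfies $s_*\leq\varphi(s_*)$. Above its largest fixed point, $\varphi(s)<s$. So $s_*$ is at most that fixed point, and $b$ is an upper level.

The same argument with all inequalities and inclusions reversed gives $\max_e\mu_n(p_e<a)\leq e^{-cn}$. Hence $[a,b]$ is a window. In the subcritical region, this recovers a consequence of the burn-in analysis of \citet{BBS11}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(1998)]{AKS98}
Alon, N., Krivelevich, M. and Sudakov, B. (1998). Finding a large hidden clique in a random graph. \emph{Random Structures Algorithms} 13, 457--466.

\bibitem[Avrachenkov et~al.(2025)]{ABLM25}
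Avrachenkov, K., Bobu, A., Litvak, N. and Michielan, R. (2025). Planted clique recovery in random geometric graphs. arXiv:2510.12365.

\bibitem[Bhamidi et~al.(2011)]{BBS11}
Bhamidi, S., Bresler, G. and Sly, A. (2011). Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} 21, 2146--2170.

\bibitem[Brennan et~al.(2018)]{BBH18}
Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. \emph{Conference on Learning Theory}, PMLR 75, 48--166.

\bibitem[Brennan et~al.(2019)]{BBH19}
Brennan, M., Bresler, G. and Huleihel, W. (2019). Universality of computational lower bounds for submatrix detection. \emph{Conference on Learning Theory}.

\bibitem[Bresler et~al.(2023)]{BGP23}
Bresler, G., Guo, C. and Polyanskiy, Y. (2023). Algorithmic decorrelation and planted clique in dependent random graphs: the case of extra triangles. \emph{IEEE Symposium on Foundations of Computer Science}. arXiv:2305.09995.

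\bibitem[Bresler and Nagaraj(2019)]{BN19}
Bresler, G. and Nagaraj, D. (2019). Stein's method for stationary distributions of Markov chains and application to Ising models. \emph{Ann. Appl. Probab.} 29, 3230--3265.

\bibitem[Chatterjee and Diaconis(2013)]{CD13}
Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41, 2428--2461.

\bibitem[Choi et~al.(2026)]{CPR26}
Choi, I., Patil, P. and Rinaldo, A. (2026). On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995.

\bibitem[Ding and Fang(2024)]{DF24}
Ding, W.-Y. and Fang, X. (2024). Second-order approximation of exponential random graph models. arXiv preprint.

\bibitem[Elimelech and Huleihel(2025)]{EH25}
Elimelech, D. and Huleihel, W. (2025). Detecting arbitrary planted subgraphs in random graphs. arXiv:2503.19069.

\bibitem[F\"uredi and Koml\'os(1981)]{FK81}
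F\"uredi, Z. and Koml\'os, J. (1981). The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 233--241.

\bibitem[Hajek et~al.(2015)]{HWX15}
Hajek, B., Wu, Y. and Xu, J. (2015). Computational lower bounds for community detection on random graphs. \emph{Conference on Learning Theory}.

\bibitem[Hirahara and Shimizu(2024)]{HS24}
Hirahara, S. and Shimizu, N. (2024). Planted clique conjectures are equivalent. \emph{ACM Symposium on Theory of Computing}. ECCC TR24-058.

\bibitem[Hoeffding(1948)]{Hoe48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

\bibitem[Jerrum(1992)]{Jer92}
Jerrum, M. (1992). Large cliques elude the Metropolis process. \emph{Random Structures Algorithms} 3, 347--359.

\bibitem[Ku\v{c}era(1995)]{Kuc95}
Ku\v{c}era, L. (1995). Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.} 57, 193--212.

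\bibitem[Ma and Wu(2015)]{MW15}
Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. \emph{Ann. Statist.} 43, 1089--1116.

\bibitem[Reinert and Ross(2019)]{RR19}
Reinert, G. and Ross, N. (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29, 3201--3229.

\bibitem[Yu et~al.(2024)]{YZZ24}
Yu, X., Zadik, I. and Zhang, P. (2024). Counting stars is constant-degree optimal for detecting any planted subgraph. arXiv:2403.17766.

\end{thebibliography}

\end{document}
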